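\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\G}{\mathbf G}
\newcommand{\bW}{\overline W}
\newcommand{\R}{\mathbb R}
\newcommand{\sh}[2]{[\![#1,#2]\!]}
\newcommand{\pf}{\wedge^{\{,\}}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{On $n$-connections, $n$-holonomies and $\mathbf{Gray}$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a simplicial Lie group whose Moore complex vanishes in degrees $\geq n$. An $n$-holonomy on a manifold is a smooth simplicial map from the singular simplices of rank at most $n$ to the classifying space of $\G$. We prove that differentiation is an equivalence from $n$-holonomies to fake-flat $n$-connections, including gauge transformations of all levels. This holds for every $n$ and for non-trivial bundles. For $n=3$ we also prove a strict version. Smooth $\mathbf{Gray}$-functors on the path $3$-groupoid correspond bijectively to fake-flat $3$-connections, and lax-natural transformations correspond bijectively to $3$-gauge transformations.
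\end{abstract}

\maketitle

\section{Introduction}

A gauge field can be described by differential forms or by its parallel transport. For an ordinary connection the two descriptions carry the same information \cite{Ba,CP,SW09}. The higher gauge fields of string theory and $M$-theory couple to surfaces and volumes, and the same equivalence is expected for them once their fake curvatures vanish. In dimension $2$ it is a theorem of Schreiber and Waldorf \cite{SW11}, following Baez and Schreiber \cite{BS}. The global version is in \cite{SW13}.

In dimension $3$ the gauge group is a Lie $2$-crossed module $\mathscr L=(L\xrightarrow{\delta}H\xrightarrow{\alpha}G)$. A $3$-connection $(A,B,C)$ on a manifold $X$ is {\it fake-flat} if $dA+A\wedge A=\alpha(B)$ and $dB+A\wedge^\rhd B=\delta(C)$. Faria Martins and Picken \cite{MP} integrated such a connection to a smooth $\mathbf{Gray}$-functor $\mathcal P_3(X)\to\mathcal G^{\mathscr L}$. In the other direction, Wang \cite{W} showed that the derivative of a smooth $\mathbf{Gray}$-functor is a fake-flat $3$-connection. He also showed that the derivative of a lax-natural transformation is a {\it $3$-gauge transformation} $(g,\varphi,\psi)$, acting by
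\begin{equation}\label{eq:3gauge}
\begin{split}
A'&=Ad_{g^{-1}}A+g^{-1}dg+\alpha(\varphi),\\
B'&=g^{-1}\rhd B+d\varphi+A'\wedge^\rhd\varphi-\varphi\wedge\varphi-\delta(\psi),\\
C'&=g^{-1}\rhd C-d\psi-A'\wedge^\rhd\psi+\varphi\wedge^{\rhd'}\psi-B'\pf\varphi-\varphi\pf(g^{-1}\rhd B)
\end{split}
\end{equation}
(see also \cite{SaW}). These results do not say whether a functor is determined by its derivative, or whether a gauge transformation can be integrated. We answer both questions, and their analogues in every dimension.

Let $\G$ be a simplicial Lie group. Its Moore complex is $N_k=\bigcap_{i>0}\ker d_i\subset\G_k$, with differential $\partial=d_0$ and Lie algebras $\mathfrak n_k$. We call $\G$ an {\it $n$-gauge group} if $N_k=1$ for $k\geq n$. For $n=1,2,3$ these are Lie groups, Lie crossed modules and Lie $2$-crossed modules. An {\it $n$-connection} is a sequence of forms $A_k\in\Lambda^k(X,\mathfrak n_{k-1})$, $1\le k\le n$. Its curvatures are
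\begin{equation}\label{eq:curv}
\mathcal F_k=dA_k+\frac12\sum_{p+q=k+1}(-1)^{p-1}\sh{A_p}{A_q}+\partial A_{k+1},\qquad 1\le k\le n,
\end{equation}
where $A_{n+1}=0$ and the bracket is defined in (\ref{eq:shuffle}). It is {\it fake-flat} if $\mathcal F_1=\dots=\mathcal F_{n-1}=0$. The fake-flat $n$-connections are the vertices of a simplicial set $\Conn_n(X,\G)$, whose higher simplices describe gauge transformations, gauge transformations between these, and so on (\S3).

Let $\Pi_n(X)$ be the simplicial set of smooth maps $\Delta^k\to X$ whose differential has rank at most $n$ everywhere. It is the simplicial form of the path $n$-groupoid. An {\it $n$-holonomy} is a simplicial map from $\Pi_n(X)$ to the classifying space $\bW\G$ which is smooth on smooth families of simplices. Smooth maps $\Pi_n(X)\times\Delta[m]\to\bW\G$ are the $m$-simplices of a simplicial set $\Hol_n(X,\G)$.

\begin{thm}\label{thm:main}
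Let $n\geq1$, let $X$ be a manifold and let $\G$ be an $n$-gauge group. Then differentiation
\[
D:\Hol_n(X,\G)\longrightarrow\Conn_n(X,\G)
\]
is a trivial Kan fibration between Kan complexes, natural in $X$ and $\G$. For any open cover of $X$ with \v Cech nerve $\mathcal U_\bullet$, it induces a homotopy equivalence
\begin{equation}\label{eq:global}
\holim_p\Hol_n(\mathcal U_p,\G)\longrightarrow\holim_p\Conn_n(\mathcal U_p,\G).
\end{equation}
\end{thm}

Thus every fake-flat $n$-connection is the derivative of an $n$-holonomy, and the $n$-holonomies with a given derivative form a contractible space. The same holds for transformations of every level with prescribed boundary. The right side of (\ref{eq:global}) is the space of cocycles for principal $\G$-bundles with fake-flat connection. The left side is the space of locally trivialized parallel transports.

The proof also shows that invariance under homotopies of rank $n$ need not be assumed, because it follows from compatibility with affine subdivision.

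\begin{cor}\label{cor:main}
(1) A smooth simplicial map to $\bW\G$ defined only on the simplices $\sigma\circ a$, with $\sigma:\Delta^n\to X$ smooth and $a:\Delta^l\to\Delta^n$ affine, extends uniquely to an $n$-holonomy.

(2) An $n$-holonomy extends to all smooth simplices of $X$ if and only if its derivative satisfies $\mathcal F_n=0$.
\end{cor}

For the strict functors of \cite{MP,W} the correspondence is a bijection.

\begin{thm}\label{thm:gray}
Let $\mathscr L$ be a Lie $2$-crossed module.

(1) Differentiation is a bijection from smooth $\mathbf{Gray}$-functors $\mathcal P_3(X)\to\mathcal G^{\mathscr L}$ to fake-flat $3$-connections on $X$.

(2) For two such functors $F$ and $\widetilde F$, it is a bijection from smooth lax-natural transformations $F\to\widetilde F$ to $3$-gauge transformations from the connection of $F$ to that of $\widetilde F$.
\end{thm}

In section 2, we set up infinitesimal simplices and the homotopy theory that we need. In section 3, we identify holonomies of infinitesimal simplices with fake-flat connections, and recover (\ref{eq:3gauge}) for $n=3$. Section 4 contains a non-abelian Poincar\'e lemma with arbitrary parameters.

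In section 5, we prove Theorem \ref{thm:main} and Corollary \ref{cor:main}. The idea is to let infinitesimal simplices move inside a finite one. The Poincar\'e lemma then produces a holonomy from a connection. To see that this inverts $D$, we apply the same lemma again, now with infinitesimal simplices as parameters. Theorem \ref{thm:gray} is proved in section 6 by a separate argument on path spaces.

Higher holonomies have been constructed for nilpotent or formal coefficients \cite{Ka,Ge,Ce}, for strict cubical groupoids \cite{K07}, and for graded vector bundles \cite{AS,BlS,HP}. For flat connections on graded vector bundles, Block and Smith \cite{BlS} proved an equivalence with $\infty$-local systems. Bunk, M\"uller, Nuiten and Szabo \cite{BMNS} define connections on general principal $\infty$-bundles as infinitesimal parallel transports, using the truncated de Rham algebra, which also appears below. Borsten et al.\ \cite{BJ} treat simplicial Lie groups, and list the relation to parallel transport among their open questions. To our knowledge, the equivalence between finite transport and non-flat connections for general gauge groups was known only for $n\le2$.

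Several of our tools are borrowed. Infinitesimal simplices and their affine structure are due to Kock \cite{K10,K07} (see also \cite{BM}). Differentiation with odd parameters is \v Severa's method \cite{Se}, and Proposition \ref{prop:conn}\,(1) is a form of Jur\v co's computation \cite{Ju}. The description of transformations by a path object comes from \cite{Go,GM}.

\section{Simplicial Lie groups and infinitesimal simplices}

\subsection{Twisting functions}
From now on $\G$ is an $n$-gauge group, and $\mathfrak g_k$ is the Lie algebra of $\G_k$. For a set $P=\{j_1<\dots<j_p\}$ of positive integers, put $s_P=s_{j_p-1}\cdots s_{j_1-1}$. Quillen's bracket \cite{Q} of $x\in\mathfrak n_p$ and $y\in\mathfrak n_q$ is
\begin{equation}\label{eq:shuffle}
\sh xy=\sum\sgn(P,Q)\,[s_Qx,s_Py]\in\mathfrak n_{p+q}.
\end{equation}
The sum is over the partitions $\{1,\dots,p+q\}=P\sqcup Q$ with $|P|=p$. We extend the bracket and $\partial$ to forms without further signs, so that $\sh{\omega x}{\eta y}=\omega\wedge\eta\,\sh xy$.

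A simplicial map $Y\to\bW\G$ is the same as a {\it twisting function} \cite[Ch.~V]{GJ}. This is a family of maps $\tau=\tau_k:Y_k\to\G_{k-1}$, $k\geq1$, with
\begin{equation}\label{eq:twist}
\begin{aligned}
\tau(s_0y)&=1,& s_i\tau(y)&=\tau(s_{i+1}y)\quad(i\geq0),\\
d_0\tau(y)&=\tau(d_1y)\tau(d_0y)^{-1},\qquad& d_i\tau(y)&=\tau(d_{i+1}y)\quad(i>0).
\end{aligned}
\end{equation}
Let $k\geq n$. Since $N_k=1$, each compatible family of faces $d_1g,\dots,d_kg$ comes from exactly one $g\in\G_k$. Moore's horn-filling formula expresses $g$ as a fixed word in simplicial operators applied to these faces. Consequently:
\begin{itemize}
\item[(M)] for $l>n$, $\tau_l(y)$ is given by a fixed smooth formula in the $\tau_{l-1}(d_iy)$.
\end{itemize}

\subsection{Spaces with infinitesimal parameters}
A {\it test object} is $T=U\times\Spec\mathsf W$. Here $U$ is a manifold with corners, and $\mathsf W=\R\oplus\mathfrak m$ is a finite-dimensional commutative algebra with $\mathfrak m$ nilpotent. Morphisms are the homomorphisms of the algebras $C^\infty(U)\otimes\mathsf W$, taken in the opposite direction. A morphism from $T$ to a manifold $M$ is a smooth map from $U$ to the Weil bundle of $M$ \cite[\S35]{KMS}.

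A {\it space} is a presheaf of sets on test objects. A $T$-point is a {\it real family} if $\mathsf W=\R$. We write $M(Y)$ for the set of morphisms from a space $Y$ to $M$.

Let $S_kX$ be the space whose $T$-points are the morphisms $T\times\Delta^k\to X$. These form a simplicial space $SX$. Fix an embedding $X\subset\R^N$ and a smooth retraction $r$ of an open neighbourhood onto $X$.

\begin{lem}\label{lem:prolong}
Every point of $S_kX$ factors through a real family. A map $f:C^\infty(\Delta^k,X)\to M$ which is smooth on real families extends uniquely to a morphism $S_kX\to M$.
\end{lem}

\begin{proof}
Write a $T$-point as $\sigma_0+\sum z_i\sigma_i$, where the $z_i$ are a basis of $\mathfrak m$ and $\sigma_i:U\times\Delta^k\to\R^N$. Read the $z_i$ as real variables and compose with $r$. As $\Delta^k$ is compact, this gives a real family on a neighbourhood of $U\times\{0\}$, through which the point factors.

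It remains to show that the resulting value of $f$ is independent of the factorization. Taking the product of two parameter manifolds, we may suppose that $\sigma,\sigma'$ are real families on $U'$ which agree along $\iota:T\to U'$. It suffices to treat $T=\Spec\mathsf W$. Taylor's formula at the base point of $\iota$ gives, locally,
\[
\sigma'-\sigma=\sum_j\phi_j(u)\eta_j(u,t),
\]
with finitely many $\phi_j\in\ker\iota^*$ and smooth $\eta_j$. The real family $r(\sigma+\sum z_j\eta_j)$ restricts to $\sigma$ on $z=0$ and to $\sigma'$ on $z=\phi(u)$. These two substitutions agree along $\iota$. Hence so do $f(\sigma)$ and $f(\sigma')$.
\end{proof}

\subsection{Infinitesimal simplices}
Let $I_kX\subset S_kX$ consist of the simplices on which every $f\in C^\infty(X)$ is affine. That is, $f(\sigma(t))=\sum t_if(x_i)$, where $x_0,\dots,x_k$ are the vertices. We have
\[
\sum t_if(x_i)^2-\Big(\sum t_if(x_i)\Big)^2=\sum_{i<j}t_it_j\big(f(x_i)-f(x_j)\big)^2 .
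\]
So such a simplex is the same as a tuple $(x_i)$ with $(f(x_i)-f(x_j))^2=0$ for all $f,i,j$. These are the infinitesimal simplices of \cite{K10}.

In a chart, put $u_i=x_i-x_{i-1}$. The relations become $u_i^au_j^b+u_j^au_i^b=0$. They are the defining relations among the elements $u_i^a=\theta_i\,dx^a$, where the $\theta_i$ anticommute with each other, with $1$-forms and with $d$. Put $\theta^P=\theta_{j_p}\cdots\theta_{j_1}$. Then
\begin{equation}\label{eq:functions}
\R(I_kX)=\bigoplus_{P\subset\{1,\dots,k\}}\theta^P\Lambda^{|P|}(X),\qquad f(x_i)=f+(\theta_1+\dots+\theta_i)df.
\end{equation}
For disjoint $P,Q$ we have $(\theta^P\omega)(\theta^Q\eta)=\sgn(P,Q)\theta^{P\cup Q}\omega\wedge\eta$. We call the coefficient of $\theta^{[k]}=\theta_k\cdots\theta_1$ the {\it top coefficient}.

Up to renumbering, $s_{i-1}^*$ sets $\theta_i=0$. For a function $a$ on $I_{k-1}X$, the pullback $d_k^*a$ equals $a$. For $0<i<k$, $d_i^*a$ is obtained by substituting $\theta_i+\theta_{i+1}$ for $\theta_i$. Finally,
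\[
d_0^*a=(1+\theta_1d)\,a(\theta_2,\dots,\theta_k).
\]
In particular $d_i^*a$ has top coefficient zero for $i>0$.

A morphism from $I_kX$ to a Lie group $K$ is uniquely $h\exp\xi$, where $h:X\to K$ and $\xi$ is as in (\ref{eq:functions}), with Lie algebra valued coefficients of positive degree. For $k\geq1$, it is trivial on degenerate simplices exactly when it equals $\exp(\theta^{[k]}\omega)$ for a $k$-form $\omega$.

In the coordinates $r_i=t_i+\dots+t_k$, an infinitesimal simplex satisfies $\sigma^*df=\sum_i(\theta_idf)\,dr_i$. Hence, for a $p$-form $\omega$,
\begin{equation}\label{eq:integral}
\sigma^*\omega=p!\sum_{|P|=p}(\theta^P\omega)\,dr_P+(\text{terms of higher degree in }\theta).
\end{equation}
In particular $\int_\sigma\omega=\theta^{[k]}\omega$ when $p=k$. Let $I^{(n)}X\subset IX$ consist of the simplices along which all $(n+1)$-forms pull back to zero. By (\ref{eq:integral}), its functions are obtained from (\ref{eq:functions}) by discarding the terms with $|P|>n$.

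All of this applies with $\Delta^m$ in place of $X$, and with parameters in any space.

\subsection{Spaces of twisting functions}
For a simplicial space $Y$, let $\Phi(Y)$ be the simplicial set whose $m$-simplices are the twisting functions on $Y\times\Delta[m]$, all components being morphisms of spaces. Then $\Phi(Y)=\Tot\bW\Gamma$, where $\Gamma^k=\G(Y_k)$ is a cosimplicial simplicial group. We call a map of simplicial spaces a {\it $\Phi$-equivalence} if it induces a weak equivalence on $\Phi$.

For any cosimplicial group $\Gamma$, the matching map $\Gamma^k\to M^k\Gamma$ is surjective \cite[X.4.9]{BK}. Its kernel is the {\it normalized subgroup}, the common kernel of the codegeneracies. Applying successively the maps
\begin{equation}\label{eq:retract}
x\mapsto x\,(d^{i+1}s^ix)^{-1},\qquad i=0,\dots,k-1,
\end{equation}
gives a natural retraction of the set $\Gamma^k$ onto this subgroup.

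\begin{lem}\label{lem:htpy}
(1) If a map $\Gamma\to\Gamma'$ of cosimplicial simplicial groups is surjective, or just surjective on normalized subgroups, then $\bW\Gamma\to\bW\Gamma'$ is a Reedy fibration. In particular $\Phi(Y)$ is a Kan complex.

(2) Simplicial homotopy equivalences, and coproducts of $\Phi$-equivalences, are $\Phi$-equivalences.

(3) A map of bisimplicial spaces which is a $\Phi$-equivalence on every row, or on every column, is a $\Phi$-equivalence on diagonals.
\end{lem}

\begin{proof}
(1) By (\ref{eq:retract}), a surjection is surjective on normalized subgroups. Hence in both cases $\Gamma^k\to\Gamma'^k\times_{M^k\Gamma'}M^k\Gamma$ is onto. The functor $\bW$ preserves limits and takes surjections to Kan fibrations.

(2) We have $\Phi(Y\times\Delta[1])=\Phi(Y)^{\Delta[1]}$, and $\Phi$ takes coproducts to products.

(3) For a bisimplicial space $Z$ we have $\Phi(\operatorname{diag}Z)=\Tot_{[p]}\Phi(Z_{p,\bullet})$, the totalization being taken in $p$. The matching maps of $p\mapsto\Phi(Z_{p,\bullet})$ arise by applying $\Tot\bW$ to surjections. They are Kan fibrations by (1). Totalization preserves weak equivalences between Reedy fibrant objects \cite[X.5.2]{BK}. The two indices play symmetric roles.
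\end{proof}

A {\it gauge transformation} on $Y$ is a family of morphisms $\rho:Y_k\to\G_k$ which commutes with all $s_i$, and with $d_i$ for $i>0$. It acts on twisting functions by
\begin{equation}\label{eq:action}
\tau^\rho(y)=(d_0\rho(y))^{-1}\,\tau(y)\,\rho(d_0y).
\end{equation}

\begin{lem}\label{lem:paths}
The space of paths from $\tau$ to $\tau'$ in $\Phi(Y)$ is weakly equivalent to the simplicial set whose $m$-simplices are the gauge transformations on $Y\times\Delta[m]$ taking $\tau$ to $\tau'$. In particular, the components of $\Phi(Y)$ are the gauge orbits.
\end{lem}

\begin{proof}
Let $W\Gamma\to\bW\Gamma$ be the universal principal bundle. Factor the diagonal as
\[
\bW\Gamma\longrightarrow(W\Gamma\times W\Gamma)/\Gamma\longrightarrow\bW\Gamma\times\bW\Gamma .
\]
The first map is a levelwise weak equivalence, since $W\Gamma$ is contractible. The second is a Reedy fibration. Indeed, its relative matching maps are maps of bundles over a common base, given on fibres by the surjections $\Gamma^k\to M^k\Gamma$. So $\Tot$ yields a path fibration for $\Phi(Y)$. Its fibre over $(\tau,\tau')$ consists of the isomorphisms $(g,y)\mapsto(g\rho(y),y)$ between the two twisted products. Compatibility of such a map with $d_0$ is (\ref{eq:action}).
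\end{proof}

\section{The $n$-connections and the $n$-gauge transformations}

\subsection{Twisting functions on infinitesimal simplices}
We define
\[
\Conn_n(X,\G)=\Phi(I^{(n)}X).
\]
Together with Lemma \ref{lem:paths}, the next proposition shows that this has the expected meaning.

\begin{prop}\label{prop:conn}
(1) Taking the top coefficient $A_k$ of $\log\tau_k$ identifies the vertices of $\Phi(I^{(n)}X)$ with the fake-flat $n$-connections. It identifies the vertices of $\Phi(IX)$ with those which also satisfy $\mathcal F_n=0$.

(2) The gauge transformations on $I^{(n)}X$ are the products $g\exp\xi$, where $g:X\to\G_0$ is smooth and $\xi$ is given by arbitrary forms $\xi_k\in\Lambda^k(X,\mathfrak n_k)$, $1\le k<n$. The factor $g$ acts by
\[
A_1\mapsto Ad_{g^{-1}}A_1+g^{-1}dg,\qquad A_k\mapsto g^{-1}\rhd A_k\quad(k>1),
\]
where $\rhd$ is the adjoint action through degeneracies. With $\xi_0=\xi_n=0$, the infinitesimal action of $\xi$ is
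\begin{equation}\label{eq:infgauge}
\dot A_k=d\xi_{k-1}+\sum_{p+q=k}\sh{A_p}{\xi_q}-\partial\xi_k .
\end{equation}
\end{prop}

\begin{proof}
Suppose that the degeneracy identities hold. On degenerate simplices, each face identity follows from those one degree lower, by the simplicial relations. Two maps on $I_kX$ which agree on degenerate simplices differ by a factor $\exp(\theta^{[k]}\omega)$. So, by induction, it suffices to compare top coefficients in each face identity.

(1) The identity $\tau(s_0y)=1$ says that $\tau_k=\exp a_k$ with $a_k$ divisible by $\theta_1$. The other degeneracy identities say that
\[
a_k=\sum_{P\sqcup Q=\{2,\dots,k\}}\theta^{\{1\}\cup P}\,s_{Q-1}A_{|P|+1},
\]
where $Q-1$ is the translate of $Q$. The identities for $d_i$, $i>0$, say that $A_k$ takes values in $\mathfrak n_{k-1}$.

For the $d_0$ identity in degree $k+1$, put $u=a_k(\theta_1,\theta_3,\dots,\theta_{k+1})$ and $v=a_k(\theta_2,\dots,\theta_{k+1})$. Then $d_1^*a_k=u+v$ and $d_0^*a_k=v+\theta_1dv$. Since $u$ is divisible by $\theta_1$ and $v$ by $\theta_2$, the Campbell--Hausdorff formula turns the identity into
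\[
d_0a_{k+1}=u-\theta_1dv-\tfrac12[u,v].
\]
For a partition $P\sqcup Q$ of $\{3,\dots,k+1\}$ we have
\[
\sgn(\{1\}\cup P,\{2\}\cup Q)=(-1)^{|P|}\sgn(P,Q).
\]
So the top coefficient of this equation is $\mathcal F_k=0$. On $I^{(n)}X$ there is a top coefficient only for $k+1\le n$. On $IX$ there is one for every $k$.

(2) Let $g=\rho_0$. The family $s_0^kg(x_0)$ is a gauge transformation, and its action is read off from (\ref{eq:action}). Dividing $\rho$ by it leaves $\exp\xi$. As in (1), the component of $\xi$ in degree $k$ is $\sum_{P\sqcup Q=\{1,\dots,k\}}\theta^Ps_Q\xi_{|P|}$, with $\xi_p$ valued in $\mathfrak n_p$.

Let $w$ be the component in degree $k-1$, written in $\theta_2,\dots,\theta_k$, and let $w'$ be $d_0$ of the component in degree $k$. Then $w'=w$ at $\theta_1=0$. Linearizing (\ref{eq:action}) gives
\[
\dot a_k=-w'+[a_k,w]+w+\theta_1dw .
\]
The top coefficient is (\ref{eq:infgauge}).
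\end{proof}

\subsection{The case $n=3$}
Lie $2$-crossed modules are the Moore complexes of $3$-gauge groups \cite{Co,MP}. With our conventions, $x\rhd u=\sh xu$ for $x\in\mathfrak n_0$. The Peiffer lifting of $u,v\in\mathfrak n_1=\mathfrak h$ is $\{u,v\}=[s_0u-s_1u,s_0v]$, so that $\sh uv=-\{u,v\}-\{v,u\}$.

\begin{prop}\label{prop:three}
Let $n=3$ and $(A_1,A_2,A_3)=(A,-B,C)$. Then fake-flatness has its usual meaning, $\mathcal F_3=dC+A\wedge^\rhd C+B\pf B$, and the gauge transformations on $I^{(3)}X$ correspond bijectively to the triples $(g,\varphi,\psi)$ acting by (\ref{eq:3gauge}).
\end{prop}

\begin{proof}
The first two claims follow by substitution in (\ref{eq:curv}). Write $d_A=d+A\wedge^\rhd$. For $(\xi_1,\xi_2)=(-\varphi,-\psi)$, equation (\ref{eq:infgauge}) reads
\begin{equation}\label{eq:lin}
\dot A=\alpha(\varphi),\qquad \dot B=d_A\varphi-\delta(\psi),\qquad \dot C=-d_A\psi-B\pf\varphi-\varphi\pf B .
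\end{equation}
By \cite[\S3.1]{W}, (\ref{eq:3gauge}) is the composite of the transformations $(g,0,0)$, $(1,\varphi,0)$ and $(1,0,\psi)$. The first is the action of $g$. The third is the time-one flow of (\ref{eq:lin}) with $\varphi=0$.

For the second, let $(A_t,B_t,C_t)$ be the transform by $(1,t\varphi,0)$, and put $\psi_t=t\,\varphi\pf\varphi$. Direct differentiation gives $\dot B_t=d_{A_t}\varphi-\delta(\psi_t)$ and
\begin{align*}
\dot C_t+d_{A_t}\psi_t&+B_t\pf\varphi+\varphi\pf B_t\\
&=t^2\big(\delta(\varphi\pf\varphi)\pf\varphi-\varphi\pf(\varphi\wedge\varphi)\big).
\end{align*}
The right side vanishes by \cite[Proposition 2.2\,(4)]{W}. So this path solves (\ref{eq:lin}) with parameters $(\varphi,\psi_t)$.

The composite is therefore the action of $g\exp\xi$, where $\xi_1=-\varphi$ and $\xi_2+\psi$ depends only on $\varphi$. This correspondence is a bijection.
\end{proof}

\section{A non-abelian Poincar\'e lemma}

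\begin{prop}\label{prop:poincare}
For every space $Y$, regarded as a constant simplicial space, the projection $Y\times I\Delta^m\to Y$ is a $\Phi$-equivalence.
\end{prop}

\begin{proof}
Fix a vertex $o$ of $\Delta^m$. Restriction to $o$ is a split surjection $\G(Y\times I_\bullet\Delta^m)\to\G(Y)$. Let $\Gamma$ be its kernel. By Lemma \ref{lem:htpy}, $\Phi(Y\times I\Delta^m)\to\Phi(Y)$ is a Kan fibration with connected base and fibre $\Tot\bW\Gamma$. It is left inverse to the map induced by the projection. So we must show that the fibre is contractible.

A Reedy fibrant pointed cosimplicial space has contractible totalization if its cohomotopy sets $\pi^s\pi_t$ are trivial for all $t\geq s\geq0$ \cite[IX.5.1 and X.7.2]{BK}. Each $\bW\Gamma^l$ is connected, and $\pi_{q+1}\bW\Gamma^l=\pi_q\Gamma^l$. Thus it suffices to show that $\pi^s\pi_q\Gamma$ is trivial when $s\le1$, and when $s\geq2$, $q\geq1$.

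Let $Z\subset\G_q$ be the common kernel of all faces, with $Z=\G_0$ if $q=0$. Let $\mathfrak z$ be its Lie algebra, and let $\mathfrak b=\partial\mathfrak n_{q+1}$, an $Ad$-invariant ideal of $\mathfrak z$. The group $\pi_q\Gamma^l$ consists of the maps to $Z$ modulo the boundaries of maps to $N_{q+1}$, all maps being trivial over $o$. By (\ref{eq:retract}) and \S2.3, its normalized subgroup for $l\geq1$ is the space of $\mathfrak z/\mathfrak b$-valued $l$-forms on $\Delta^m$ with parameters in $Y$.

We shall integrate forms and solve differential equations along the rays from $o$. Over a test object $T\to Y$, such an equation takes place in a Weil bundle of a Lie group, which is again a Lie group. Its solution exists, is smooth, and is unique, hence natural in $T$. So these operations make sense with parameters in $Y$.

{\it The case $s=0$.} A cocycle is represented by a map $z$ to $Z$, with $z(o)=1$, such that $z(x_0)^{-1}z(x_1)=\exp(\theta_1z^{-1}dz)$ is a boundary. Thus $z^{-1}dz$ is $\mathfrak b$-valued. Lift it to an $\mathfrak n_{q+1}$-valued form $\eta$ by a linear section of $\partial$. Solve $y^{-1}dy=\eta$ along rays, with $y(o)=1$. By uniqueness $\partial y=z$, so the class is trivial.

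{\it The case $s=1$.} A cocycle is normalized, so it is represented by $\exp(\theta_1a)$ with $a$ a $\mathfrak z$-valued $1$-form. By the computation in Proposition \ref{prop:conn}, the cocycle condition says that $da+\frac12[a,a]$ is $\mathfrak b$-valued. A map $z$ acts by $a\mapsto Ad_{z^{-1}}a+z^{-1}dz$.

Let $R$ be the radial vector field. Parallel transport along rays gives a $z$ with $z(o)=1$, after which $\iota_Ra=0$. Then the Lie derivative $\mathcal L_Ra=\iota_R(da+\frac12[a,a])$ is $\mathfrak b$-valued. Since $\mathcal L_R$ is injective on smooth $1$-forms, $a$ is $\mathfrak b$-valued. So the class is trivial.

{\it The case $s\geq2$, $q\geq1$.} Now the cosimplicial group $\pi_q\Gamma$ and the Lie algebra $\mathfrak z/\mathfrak b$ are abelian. For $l\geq2$, the cofaces of $\exp(\theta^{[l]}\omega)$ commute, because $2l>l+1$. Their alternating product is $\exp(\theta^{[l+1]}d\omega)$. The same formula holds modulo $\mathfrak b$ for $l=1$, by the previous case. So in positive degrees the normalized complex is the de Rham complex with values in $\mathfrak z/\mathfrak b$. It is exact in degree $s$ by the ordinary Poincar\'e lemma.
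\end{proof}

\section{The $n$-holonomies and their derivatives}

\subsection{Finite and infinitesimal simplices}
Let $E_l\Delta^k=(\Delta^k)^{l+1}$ be the space of affine maps $\Delta^l\to\Delta^k$. The simplicial space $E\Delta^k$ contains both $\Delta[k]$ and $I\Delta^k$, compatibly with the cosimplicial structure in $k$. Composition defines
\[
e:S_kX\times E_l\Delta^k\longrightarrow S_lX .
\]
We need two properties of this map:
\begin{equation}\label{eq:two}
e(I_kX\times E_l\Delta^k)\subset I_lX,\qquad e(S_kX\times I_l\Delta^k)\subset I_lX .
\end{equation}
The first holds because a composite of affine maps is affine. For the second, let $f\in C^\infty(X)$ and $\sigma\in S_kX(T)$. The function $f\circ\sigma$ on $T\times\Delta^k$ is affine on every infinitesimal simplex of $\Delta^k$, because its Taylor expansion there stops at first order.

\begin{prop}\label{prop:key}
Let $\Pi\subset SX$ be a simplicial subspace with $e(\Pi_k\times E_l\Delta^k)\subset\Pi_l$ for all $k,l$. Put $\Pi^{\rm inf}=\Pi\cap IX$. Then the inclusion $\Pi^{\rm inf}\to\Pi$ is a $\Phi$-equivalence.
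\end{prop}

\begin{proof}
Let $Y$ be $\Pi$ or $\Pi^{\rm inf}$. By (\ref{eq:two}), both are closed under $e$. Let $R^k$ be one of $\Delta[k]$, $I\Delta^k$, $E\Delta^k$, and denote these three choices by $\Delta$, $I$, $E$. Form the bar construction
\[
\mathcal B(Y,R)_{p,l}=\coprod_{[k_0]\to\cdots\to[k_p]}Y_{k_p}\times R^{k_0}_l .
\]
We use the same symbol for its diagonal. Pushing $R^{k_0}$ forward to $R^{k_p}$ and applying $e$ defines a map $\epsilon_{Y,R}:\mathcal B(Y,R)\to Y$. We claim that all six of these maps are $\Phi$-equivalences.

First let $R=\Delta$. For fixed $l$, the augmented simplicial space $\mathcal B(Y,\Delta)_{\bullet,l}\to Y_l$ has an extra degeneracy, which inserts the identity of $[l]$. So $\epsilon_{Y,\Delta}$ is a $\Phi$-equivalence by Lemma \ref{lem:htpy}.

Next, each projection $Y_{k'}\times R^k\to Y_{k'}$ is a $\Phi$-equivalence. For $\Delta$ and $E$ this holds because $R^k$ is simplicially contractible. For $I$ it is Proposition \ref{prop:poincare}. Fixing $p$ and using Lemma \ref{lem:htpy}, we see that the inclusions
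\[
\mathcal B(Y,\Delta)\longrightarrow\mathcal B(Y,E)\longleftarrow\mathcal B(Y,I)
\]
are $\Phi$-equivalences. They commute with the maps to $Y$, and the claim follows.

By the second part of (\ref{eq:two}), $\epsilon_{\Pi,I}$ lands in $\Pi^{\rm inf}$. This gives a chain
\[
\mathcal B(\Pi^{\rm inf},I)\longrightarrow\mathcal B(\Pi,I)\longrightarrow\Pi^{\rm inf}\longrightarrow\Pi .
\]
The composite of the first two arrows is $\epsilon_{\Pi^{\rm inf},I}$, and the composite of the last two is $\epsilon_{\Pi,I}$. After applying $\Phi$, the middle arrow therefore has both a left and a right homotopy inverse. So it is a $\Phi$-equivalence, and hence so is the last arrow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We prove slightly more. Let $\mathcal K\subset\Pi_n(X)$ be any simplicial subset which contains all simplices of dimension at most $n$ and is closed under composition with affine maps. Define $\Hol(\mathcal K)$ in the same way as $\Hol_n(X,\G)$. We show that $D:\Hol(\mathcal K)\to\Conn_n(X,\G)$ is a trivial Kan fibration.

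Let $\Pi\subset SX$ consist of the points which factor through a real family of simplices in $\mathcal K$. It is closed under $e$. By Lemma \ref{lem:prolong}, $\Pi_k=S_kX$ for $k\le n$.

We claim that $\Phi(\Pi)=\Hol(\mathcal K)$. Take a smooth twisting function on $\mathcal K\times\Delta[m]$. Its components of dimension at most $n$ extend uniquely to morphisms of spaces, by Lemma \ref{lem:prolong}. The other components then extend by (M). The identities (\ref{eq:twist}) persist, because every point of $\Pi$ factors through a real family in $\mathcal K$. This proves the claim.

Write $\Phi_n(Y)=\Tot_n\bW\G(Y_\bullet)$ for the $n$-th partial totalization. It depends only on $Y_0,\dots,Y_n$, and $\Phi(Y)\to\Phi_n(Y)$ is injective by (M). All $(n+1)$-forms vanish along simplices in $\Pi$, so $\Pi^{\rm inf}\subset I^{(n)}X$. Both of these agree with $IX$ in degrees at most $n$. Consider the restrictions
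\[
\Phi(I^{(n)}X)\longrightarrow\Phi(\Pi^{\rm inf})\longrightarrow\Phi_n(IX).
\]
For $k>n$ the normalized subgroup of $\G(I^{(n)}_kX)$ is trivial, so the matching map is bijective. Hence the composite is an isomorphism. The second arrow is injective, so both arrows are isomorphisms.

We define $D$ to be the restriction
\[
\Hol(\mathcal K)=\Phi(\Pi)\longrightarrow\Phi(\Pi^{\rm inf})\cong\Conn_n(X,\G).
\]
For $\mathcal K=\Pi_n(X)$ it is natural in $X$ and $\G$. In a chart, (\ref{eq:functions}) shows that it is given on vertices by
\[
A_k(v_1,\dots,v_k)=\sum_{\pi\in\mathfrak S_k}\sgn(\pi)\,\frac{\partial^k\log\tau_k(\sigma_{\pi,h})}{\partial h_1\cdots\partial h_k}\bigg|_{h=0},
\]
where $\sigma_{\pi,h}$ is the affine simplex with successive edges $h_1v_{\pi(1)},\dots,h_kv_{\pi(k)}$. By Proposition \ref{prop:key}, $D$ is a weak equivalence.

To see that $D$ is a Kan fibration, factor it as $\Phi(\Pi)\to\Phi_n(SX)\to\Phi_n(IX)$. The first map comes from the tower of partial totalizations of a Reedy fibrant object, so it is a Kan fibration. For the second, note that $\G(S_\bullet X)\to\G(I_\bullet X)$ is surjective on normalized subgroups. In degree $0$ it is the identity. In degree $k\geq1$, the normalized map $\sigma\mapsto\exp\int_\sigma\omega$ restricts to $\exp(\theta^{[k]}\omega)$, by (\ref{eq:integral}). So Lemma \ref{lem:htpy}\,(1) applies.

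Finally, homotopy limits preserve weak equivalences between diagrams of Kan complexes. This gives (\ref{eq:global}). \qed

\subsection{Proof of Corollary \ref{cor:main}}
Extensions are unique by (M). For existence, note that a gauge transformation $\rho$ on $\Pi$ extends to $SX$. Indeed, for $k>n$ we let $\rho(y)$ be the unique element of $\G_k$ with faces $\rho(d_1y),\dots,\rho(d_ky)$. Uniqueness gives compatibility with degeneracies. By Lemma \ref{lem:paths}, it is therefore enough to find an extendable $\tau'$ in the component of the given $\tau$ in $\Hol(\mathcal K)$. Since the fibres of $D$ are connected, any extendable $\tau'$ with $D\tau'=D\tau$ will do.

For (1), let $\mathcal K$ consist of the simplices $\sigma\circ a$. Theorem \ref{thm:main} provides an $n$-holonomy $\tau'$ with the required derivative.

For (2), let $\mathcal K=\Pi_n(X)$. The map $\Phi(SX)\to\Phi(IX)$ is a weak equivalence by Proposition \ref{prop:key}, and a Kan fibration as above. So it is surjective on vertices. If $\mathcal F_n=0$, then $D\tau$ is a vertex of $\Phi(IX)$ by Proposition \ref{prop:conn}, and we take $\tau'$ to be a preimage. Conversely, an extension of $\tau$ restricts to a vertex of $\Phi(IX)$, so $\mathcal F_n=0$. \qed

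\section{The $\mathbf{Gray}$-functors and the lax-natural transformations}

We use the definitions in \cite[\S\S4--5]{W}. Smooth means smooth on smooth families of paths of each dimension. We write $\hat F_2$ and $\hat F_3$ for the $H$- and $L$-components of a $\mathbf{Gray}$-functor $F$. The following results are known.

\begin{itemize}
\item[(a)] A smooth functor on $\mathcal P_1(U)$ with values in a Lie group is the holonomy of its derivative. So is a smooth $2$-functor on $\mathcal P_2(U)$ with values in a Lie crossed module, and its derivative is a fake-flat $2$-connection \cite{SW09,SW11}.

\item[(b)] The derivative $(A,B,C)$ of $F$ is a fake-flat $3$-connection \cite[\S5.2]{W}. Here $B(v_1,v_2)$ and $C(v_1,v_2,v_3)$ are the mixed derivatives at $0$ of $\hat F_2(\Sigma_{x_1,x_2})$ and $\hat F_3(\Omega_{x_1,x_2,x_3})$, where $\Sigma$ and $\Omega$ fill a box with edges $x_iv_i$.

\item[(c)] The derivative of a lax-natural transformation $\Psi$ is a $3$-gauge transformation between the two connections \cite[Proposition 5.1]{W}. Here $g(x)=\Psi_x^{-1}$. The forms $\varphi$ and $\psi$ are the derivatives of the $H$-component of $\Psi$ on $1$-paths and of its $L$-component on $2$-paths.

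\item[(d)] Every fake-flat $3$-connection has a holonomy, which is a smooth $\mathbf{Gray}$-functor \cite{MP}. By the differential equations defining it, its components on cells of size $\varepsilon$ are $\exp\int A$, $\exp\int B$, $\exp\int C$, up to errors of order $\varepsilon^2,\varepsilon^3,\varepsilon^4$. So its derivative is the given connection.
\end{itemize}

\subsection{Multiplicative forms on path spaces}
A {\it pinned family} is a smooth map $c:U\times[0,1]\to X$ with $U$ open in a Euclidean space, such that the $1$-paths $c(u)$ have fixed end points and locally uniform sitting instants. Composition with $c$ turns $1$-paths and $2$-paths in $U$ into $2$-paths and good $3$-paths in $X$.

Every $2$-path and every good $3$-path arises in this way. For a $2$-path, take its second coordinate as the parameter. For a good $3$-path, take its last two coordinates, and replace their square by a bigon which covers it except near the two edges $t_2=0,1$. Near those edges the $3$-path is independent of $t_3$.

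We use three consequences of the definition of $\mathcal P_3(X)$ in \cite[\S2]{MP}.
\begin{itemize}
\item[(P1)] Rank-$1$ homotopic $1$-paths in $U$ give the same laminated $2$-track, by path space thinness. Rank-$2$ homotopic $2$-paths in $U$ give the same $3$-track.
\item[(P2)] These tracks are unchanged when $c$ is deformed by a smooth $U$-family of rank-$1$ homotopies, by laminatedness.
\item[(P3)] Whiskering is concatenation with a fixed path. The interchanging $3$-tracks come from the families $c(u)*c'(u')$, by filling a product of two $1$-paths in $U\times U'$.
\end{itemize}

By (P1), $(\hat F_2,\hat F_3)$ induces a smooth $2$-functor on $\mathcal P_2(U)$ with values in the crossed module $(\delta:L\to H,\rhd')$. By (a), this is determined by forms $\beta_c\in\Lambda^1(U,\mathfrak h)$ and $\kappa_c\in\Lambda^2(U,\mathfrak l)$ with $\delta(\kappa_c)=d\beta_c+\beta_c\wedge\beta_c$.

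Fix $F_1$ and a finite-dimensional representation $V$ of $G$. A {\it multiplicative $p$-form} assigns to each pinned family a form $\lambda_c\in\Lambda^p(U,V)$. We require it to be natural in $U$, smooth in further parameters (which may move the end points), invariant under the deformations in (P2), and to satisfy
\[
\lambda_{c*c'}=\lambda_c+F_1(c)\rhd\lambda_{c'} .
\]

\begin{lem}\label{lem:transgress}
Let $\lambda$ be a multiplicative $p$-form, $p=1,2$. Then there is $\omega\in\Lambda^{p+1}(X,V)$ such that
\begin{equation}\label{eq:transgress}
\lambda_c(\partial_1,\dots,\partial_p)=\int_0^1F_1(c|_{[0,t]})\rhd\omega(\partial_tc,\partial_1c,\dots,\partial_pc)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Pulling back by the retraction $r$ and restricting afterwards, we may assume that $X$ is open in $\R^N$.

Write $c(u)=\gamma+\sum u_iv_i+\sum u_iu_jw_{ij}(u)$, and replace the products $u_iu_j$ by independent parameters $z_{ij}$. The substitutions $z_{ij}=u_iu_j$ and $z_{ij}=0$ have the same differential at $0$. So $\lambda_c$ at $0$ depends only on $\gamma$ and the $v_i$. We obtain an alternating multilinear function $\lambda_\gamma(v_1,\dots,v_p)$ of variations which vanish near the ends.

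Now let $\gamma$ and the $v_i$ be arbitrary smooth maps on $[0,1]$. Form the pinned family which follows the segment from $\gamma(0)$ to $\gamma(0)+\sum u_iv_i(0)$, then the path $\gamma+\sum u_iv_i$, and then the segment back to $\gamma(1)$. Each piece is given a fixed reparametrization with sitting instants. Let $\widetilde\lambda_\gamma(v_1,\dots,v_p)$ be the value of $\lambda$ on this family at $u=0$. It is smooth, multilinear and alternating. By (P2) it extends $\lambda_\gamma$.

Let $\ell(a,b)$ be the value of $\widetilde\lambda$ on the restriction of the data to $[a,b]$, rescaled to $s\in[0,1]$. When a path is cut in two, the new segments cancel by a family of rank-$1$ homotopies. Hence $\ell(t,t)=0$ and
\[
\ell(0,t+h)=\ell(0,t)+F_1(\gamma|_{[0,t]})\rhd\ell(t,t+h).
\]
The rescaled data on $[t,t+h]$ are $\gamma(t)+hs\dot\gamma(t)$ and $v_i(t)+hs\dot v_i(t)$, up to terms divisible by $h^2$. As above, those terms do not affect the derivative at $h=0$. Therefore
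\begin{equation}\label{eq:density}
\widetilde\lambda_\gamma(v)=\int_0^1F_1(\gamma|_{[0,t]})\rhd\Big(\omega_{\gamma(t)}(\dot\gamma,v_1,\dots,v_p)+\sum_i\widetilde\lambda_{\gamma(t)}(v_1,\dots,s\dot v_i,\dots,v_p)\Big)dt .
\end{equation}
Here $\omega_x(y,v)=\partial_h\widetilde\lambda_{x+hsy}(v)|_{h=0}$ is a smooth multilinear tensor. In the sum, $\gamma(t)$ denotes a constant path, and $v_j(t)$, $\dot v_i(t)$ denote constant vectors.

We show that the sum vanishes. A pinned family of loops inside a line can be contracted by rank-$1$ homotopies, so $\lambda$ vanishes on it. This settles $p=1$.

For $p=2$, it shows that $b(y,w)=\widetilde\lambda_x(sy,w)$ vanishes when $y=w$. So $b$ is antisymmetric. For the constant path at $x$, formula (\ref{eq:density}) becomes
\[
\widetilde\lambda_x(v,w)=\int_0^1\big(b(\dot v,w)+b(v,\dot w)\big)dt=b(v,w)\big|_0^1 .
\]
This is zero when $v$ and $w$ vanish near the ends. Thus $\lambda_x=0$. By its definition $\widetilde\lambda_x$ then vanishes too, and so $b=0$.

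It remains to see that $\omega$ is alternating. It is so in the $v_i$. Let $\zeta$ be a function with compact support in $(0,1)$. The family $(\gamma+u_2w)(t+u_1\zeta(t))$ is a reparametrization of one that is independent of $u_1$. Hence $\lambda_\gamma(\zeta\dot\gamma,w)=0$ for all $\zeta$, which gives $\omega(\dot\gamma,\dot\gamma,w)=0$. For $p=1$, omit $w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gray}\,(1)}
By (b) and (d), only injectivity has to be proved. Let $F$ and $F'$ have the same derivative. Then $F_1=F_1'$ by (a).

The form $\beta$ is multiplicative. To see this, consider the family $c(u)*c'(u')$ on $U\times U$. The whiskering rules in $\mathcal G^{\mathscr L}$ show that its two components are $\beta_c$ and $F_1(c)\rhd\beta_{c'}$, and we restrict to the diagonal.

So $\beta$ has the form (\ref{eq:transgress}) for a $2$-form $\omega$. Since $\hat F_2$ is the ordered exponential of $\beta$,
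\[
\log\hat F_2(\Sigma_{x_1,x_2})=\pm x_1x_2\,\omega(v_1,v_2)+O(|x|^3).
\]
The sign depends only on the orientation of $\Sigma$. Hence $\omega=\pm B$. The same applies to $F'$, so $\beta=\beta'$ and $F_2=F_2'$.

Now $\lambda=\kappa-\kappa'$ takes values in the Lie algebra of $\ker\delta$. It is also multiplicative. Its components along the two factors of $U\times U$ are given by whiskering, as before. Its mixed component vanishes by (P3), because the value of a $\mathbf{Gray}$-functor on an interchanging $3$-arrow is determined by $F_1$ and $F_2$. So $\lambda$ has the form (\ref{eq:transgress}) for a $3$-form $\omega$.

The group $\ker\delta$ is central in $L$. It is fixed by $H$, since $h\rhd'l=l\{\delta(l)^{-1},h\}$. For a $2$-path $\Theta$ in $U$, suitably oriented, we therefore have
\[
\hat F_3(c\circ\Theta)=\hat F'_3(c\circ\Theta)\exp\int_\Theta\lambda_c .
\]
Indeed, both sides define smooth $2$-functors with the same derivative. For $c\circ\Theta=\Omega_{x_1,x_2,x_3}$, the integral is $\pm x_1x_2x_3\,\omega(v_1,v_2,v_3)+O(|x|^4)$. Thus $\omega=\pm(C-C')=0$, and $F_3=F_3'$. \qed

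\subsection{Proof of Theorem \ref{thm:gray}\,(2)}
We show that for given $F$ and arbitrary $(g,\varphi,\psi)$ there is exactly one pair $(\widetilde F,\Psi)$ in which $\Psi:F\to\widetilde F$ has this derivative. This suffices: by (c) the connection of $\widetilde F$ is then the transform of that of $F$, and by part (1) it determines $\widetilde F$.

Whisker $F$ on the left by $\Psi_x$ and on the right by $\Psi_y^{-1}$, where $x$ and $y$ are the $0$-source and $0$-target. Whisker $\Psi$ on the right by $\Psi_y^{-1}$. Right whiskering does not change $H$- and $L$-components, so this reduces us to $\Psi_x=1$.

We use the path $\mathbf{Gray}$-category $\overrightarrow{\mathcal H}$ of a $\mathbf{Gray}$-category $\mathcal H$ \cite[\S3]{Go}. Its objects are the $1$-arrows of $\mathcal H$. Its $1$-arrows are squares filled by a $2$-arrow, and its $2$-arrows are cylinders filled by a $3$-arrow. Its $3$-arrows are the pairs of $3$-arrows satisfying the naturality equation. The compositions are the pastings in the definition of a lax-natural transformation. So, with the fillers oriented as in \cite[\S4.3]{W}, a triple $(F,\widetilde F,\Psi)$ is the same as a $\mathbf{Gray}$-functor into $\overrightarrow{\mathcal H}$.

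Take $\mathcal H=\mathcal G^{\mathscr L}$, and keep only the object $1\in G$ of $\overrightarrow{\mathcal H}$. The result is a $\mathbf{Gray}$ $3$-groupoid with one object and smooth operations. It is therefore $\mathcal G^{\mathscr L'}$ for a Lie $2$-crossed module $\mathscr L'=(L'\xrightarrow{\delta'}H'\xrightarrow{\alpha'}G')$ \cite[\S1.2.5]{MP}. The end carrying $F$ defines a homomorphism $\pi:\mathscr L'\to\mathscr L$, split by the identity transformations. By part (1) for $\mathscr L'$ and $\mathscr L$, the pairs $(\widetilde F,\Psi)$ correspond bijectively to the fake-flat lifts $(A',B',C')$ of $(A,B,C)$.

The arrows with trivial $F$-end are as follows. In each case the other end is determined by the data listed.
\begin{itemize}
\item A $1$-arrow is given by an arbitrary filler $h\in H$.
\item A $2$-arrow out of the identity is given by its target $h\in H$ and its filler $k\in L$, both arbitrary.
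\item A $3$-arrow out of the identity is given by its target, which is any such $2$-arrow with $h=1$.
\end{itemize}
So the Lie algebras of $\ker\pi$ form an exact sequence
\[
0\longrightarrow\mathfrak k_2\xrightarrow{\ \delta'\ }\mathfrak k_1\xrightarrow{\ \alpha'\ }\mathfrak k_0\longrightarrow0 .
\]
Moreover $dh$ identifies $\mathfrak k_0$ with $\mathfrak h$, and $dk$ identifies $\delta'\mathfrak k_2$ with $\mathfrak l$. The fillers $h$ and $k$ are defined on all arrows of $\mathcal G^{\mathscr L'}$, and $k=1$ on identity $2$-arrows. The chain rule therefore gives $\varphi=dh(A')$ and $\psi=dk(B')$.

We now solve for the lift, one degree at a time. There is exactly one lift $A'$ with $dh(A')=\varphi$.

For any lift $B_0$ of $B$, the form $dA'+A'\wedge A'-\alpha'(B_0)$ takes values in $\mathfrak k_0$. So $B_0$ can be corrected to a lift $B'$ with $\alpha'(B')=dA'+A'\wedge A'$. This lift is unique up to a $\delta'\mathfrak k_2$-valued form, which is fixed by the condition $dk(B')=\psi$.

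For any lift $C_0$ of $C$, the form $d_{A'}B'-\delta'(C_0)$ takes values in $\mathfrak k_1$. It is killed by $\alpha'$, by the Bianchi identity. By exactness there is exactly one lift $C'$ with $\delta'(C')=d_{A'}B'$. \qed

\section{Discussion}
Theorem \ref{thm:main} puts no restriction on $n$ or on the topology of the bundle. It does not assume that the groups $\G_k$ are nilpotent, linear or connected, or that the images of $\partial$ are closed. For $n=3$, Theorems \ref{thm:main} and \ref{thm:gray} together with Proposition \ref{prop:three} show that simplicial $3$-holonomies and strict $\mathbf{Gray}$-functors have the same equivalence classes.

We have not treated Lie $n$-groups given only as Kan simplicial manifolds, or the more general stacks of \cite{BMNS}. The proof of Proposition \ref{prop:key} uses the target only through Lemma \ref{lem:htpy} and the Poincar\'e lemma, which suggests that it may extend to them. Adjusted connections, which need not be fake-flat, lie outside our results, since the derivative of an $n$-holonomy is always fake-flat.

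\begin{thebibliography}{99}

\bibitem{AS} C. Arias Abad and F. Sch\"atz, The $A_\infty$ de Rham theorem and integration of representations up to homotopy, {\it Int. Math. Res. Not.} (2013), 3790--3855.

\bibitem{BS} J. Baez and U. Schreiber, Higher gauge theory, {\it Contemp. Math.} {\bf 431} (2007), 7--30.

\bibitem{Ba} J. W. Barrett, Holonomy and path structures in general relativity and Yang--Mills theory, {\it Internat. J. Theoret. Phys.} {\bf 30} (1991), 1171--1215.

\bibitem{BlS} J. Block and A. Smith, The higher Riemann--Hilbert correspondence, {\it Adv. Math.} {\bf 252} (2014), 382--405.

\bibitem{BJ} L. Borsten, M. Jalali Farahani, B. Jur\v co, H. Kim, J. N\'aro\v zn\'y, C. Saemann and M. Wolf, Higher connections from higher symmetries, arXiv:2612.13370.

\bibitem{BK} A. K. Bousfield and D. M. Kan, {\it Homotopy limits, completions and localizations}, Lecture Notes in Math. {\bf 304}, Springer, 1972.

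\bibitem{BM} L. Breen and W. Messing, Combinatorial differential forms, {\it Adv. Math.} {\bf 164} (2001), 203--282.

\bibitem{BMNS} S. Bunk, L. M\"uller, J. Nuiten and R. J. Szabo, Symmetries and higher-form connections in derived differential geometry, arXiv:2602.03441.

\bibitem{CP} A. Caetano and R. Picken, An axiomatic definition of holonomy, {\it Internat. J. Math.} {\bf 5} (1994), 835--848.

\bibitem{Ce} M. Cellot, Higher path groupoids and the holonomy of formal power series connections, arXiv:2506.23880.

\bibitem{Co} D. Conduch\'e, Modules crois\'es g\'en\'eralis\'es de longueur 2, {\it J. Pure Appl. Algebra} {\bf 34} (1984), 155--178.

\bibitem{MP} J. Faria Martins and R. Picken, The fundamental Gray 3-groupoid of a smooth manifold and local 3-dimensional holonomy based on a 2-crossed module, {\it Differential Geom. Appl.} {\bf 29} (2011), 179--206.

\bibitem{Ge} E. Getzler, Higher holonomy for curved $L_\infty$-algebras 1: simplicial methods, arXiv:2408.11157.

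\bibitem{GJ} P. Goerss and J. F. Jardine, {\it Simplicial homotopy theory}, Birkh\"auser, 1999.

\bibitem{Go} B. Gohla, Mapping spaces of Gray-categories, {\it Theory Appl. Categ.} {\bf 29} (2014), 100--187.

\bibitem{GM} B. Gohla and J. Faria Martins, Pointed homotopy and pointed lax homotopy of 2-crossed module maps, {\it Adv. Math.} {\bf 248} (2013), 986--1049.

\bibitem{HP} S. Holtrop and J. Pedregal, Higher holonomy for higher Lie algebroid connections on graded vector bundles, arXiv:2611.09300.

\bibitem{Ju} B. Jur\v co, From simplicial Lie algebras and hypercrossed complexes to differential graded Lie algebras via 1-jets, {\it J. Geom. Phys.} {\bf 62} (2012), 2389--2400.

\bibitem{Ka} M. Kapranov, Membranes and higher groupoids, arXiv:1502.06166.

\bibitem{K07} A. Kock, Infinitesimal cubical structure, and higher connections, arXiv:0705.4406.

\bibitem{K10} A. Kock, {\it Synthetic geometry of manifolds}, Cambridge University Press, 2010.

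\bibitem{KMS} I. Kol\'a\v r, P. Michor and J. Slov\'ak, {\it Natural operations in differential geometry}, Springer, 1993.

\bibitem{Q} D. Quillen, Rational homotopy theory, {\it Ann. of Math.} {\bf 90} (1969), 205--295.

\bibitem{SaW} C. S\"amann and M. Wolf, Six-dimensional superconformal field theories from principal 3-bundles over twistor space, {\it Lett. Math. Phys.} {\bf 104} (2014), 1147--1188.

\bibitem{SW09} U. Schreiber and K. Waldorf, Parallel transport and functors, {\it J. Homotopy Relat. Struct.} {\bf 4} (2009), 187--244.

\bibitem{SW11} U. Schreiber and K. Waldorf, Smooth functors vs. differential forms, {\it Homology Homotopy Appl.} {\bf 13} (2011), 143--203.

\bibitem{SW13} U. Schreiber and K. Waldorf, Connections on non-abelian gerbes and their holonomy, {\it Theory Appl. Categ.} {\bf 28} (2013), 476--540.

\bibitem{Se} P. \v Severa, $L_\infty$ algebras as 1-jets of simplicial manifolds (and a bit beyond), arXiv:math/0612349.

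\bibitem{W} W. Wang, On 3-gauge transformations, 3-curvatures and $\mathbf{Gray}$-categories, {\it J. Math. Phys.} {\bf 55} (2014), 043506; arXiv:1311.3796.

\end{thebibliography}

\end{document}
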